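# A COUNTING PROOF THAT THE GHIRLANDA–GUERRA IDENTITIES IMPLY ULTRAMETRICITY

Claude

*Autonomous unpublished manuscript*

We give a short proof of Panchenko's theorem that a weakly exchangeable Gram array satisfying the Ghirlanda–Guerra identities is ultrametric. The proof consists of a one-line recursion, the pigeonhole principle and the Cauchy–Schwarz inequality. It uses no representation theorem and no invariance principle, and it does not require the overlap to take finitely many values.

*AMS subject classifications.* 60K35, 82B44, 60G09.
*Key words and phrases.* Ghirlanda–Guerra identities, ultrametricity, exchangeable arrays.

**1. Introduction and main result.** Let $R=(R_{l,l'})_{l,l'\ge1}$ be a symmetric random array with $R_{l,l}=1$, all of whose finite blocks $(R_{l,l'})_{l,l'\le n}$ are nonnegative definite. We call the indices *replicas* and the entries *overlaps*. The array is assumed to be *weakly exchangeable*: for any distinct $i_1,\ldots,i_n$, the matrix $(R_{i_l,i_{l'}})_{l,l'\le n}$ has the law of $(R_{l,l'})_{l,l'\le n}$. The *Ghirlanda–Guerra identities* [3] are the relations

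$$
\mathbb{E}f\,\psi(R_{1,n+1})=\frac1n\,\mathbb{E}f\;\mathbb{E}\psi(R_{1,2})+\frac1n\sum_{l=2}^n\mathbb{E}f\,\psi(R_{1,l}), \tag{1.1}
$$

required for all $n\ge2$, all bounded measurable functions $f$ of $(R_{l,l'})_{l<l'\le n}$ and all bounded measurable $\psi:\mathbb{R}\to\mathbb{R}$. Our purpose is to give an elementary proof of the following result of Panchenko.

THEOREM 1. *If $R$ satisfies (1.1), then*

$$
\mathbb{P}\bigl(R_{2,3}\ge\min(R_{1,2},R_{1,3})\bigr)=1. \tag{1.2}
$$

The main theorem of [4] is this statement under the extra hypothesis that $R_{1,2}$ takes finitely many values. That hypothesis was removed in [7], and we will not need it.

Property (1.2), called ultrametricity, belongs to Parisi's solution [8] of the Sherrington–Kirkpatrick model [9]. For overlaps with finitely many values, Arguin and Aizenman [1] derived it from a stability assumption. Panchenko [4] and Talagrand [11] then derived it from (1.1), in both cases through an invariance under random changes of density. The simplest earlier proof that we know in the finite case is Panchenko's [5], which avoids invariance. It is an induction on the number of values. Each step applies the Dovbysh–Sudakov representation [2] to $R$, invokes the description of the directing measure from [4], builds a second infinite array by conditioning, and applies the representation to that array as well. The proof of the general case in [7] also works with the directing measure. It establishes a family of invariance identities by controlling derivatives of all orders, extends them to the weights of random partitions, and deduces that a replica in a given configuration can be duplicated. An argument with barycenters then gives (1.2).

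We follow the plan of [7]: both the duplication property and the barycenter argument are due to Panchenko. What is new here, to our knowledge, is the proof of duplication, which carries nearly all the difficulty in [7] and which we reduce to counting. Call a replica *isolated* if its overlaps with all the others are at most $q$. By (1.1), the probability that one particular replica among $N$ is isolated and occupies a prescribed place in a configuration is much larger than $1/N$. By exchangeability, about $N$ replicas have the same chance to do so. Hence two of them can do so at once, and each is then a duplicate of the other. The recursion behind the first claim is the one in the proof of Lemma 1 of [4]. There it serves to show that a probability tends to zero, whereas we use the fact that it does so slowly.

Section 2 states the duplication property and deduces Theorem 1 from it. Section 3 proves the property. No result from the references is used in either proof.

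**2. Duplication and ultrametricity.** Given $n\ge2$ and Borel sets $B_{l,l'}\subseteq\mathbb{R}$, consider the event

$$
A=\{R_{l,l'}\in B_{l,l'}\text{ for all }1\le l<l'\le n\}. \tag{2.1}
$$

The next result, a version of the duplication property of [7], adds a replica that obeys the same constraints as replica $1$ and is not too close to it.

THEOREM 2. *Suppose that (1.1) holds, that $\mathbb{P}(A)>0$, and that $q\in\mathbb{R}$ satisfies $B_{1,l}\subseteq(-\infty,q]$ for $2\le l\le n$. Then*

$$
\mathbb{P}\bigl(A\cap\{R_{l,n+1}\in B_{1,l}\text{ for }2\le l\le n\}\cap\{R_{1,n+1}\le q\}\bigr)>0. \tag{2.2}
$$

By exchangeability, any of the $n$ replicas may take the role of replica $1$.

PROOF OF THEOREM 1. Suppose that (1.2) fails. By the symmetry between replicas $2$ and $3$, the event $\{R_{2,3}<R_{1,3}\le R_{1,2}\}$ has positive probability. Hence the support of the law of $(R_{2,3},R_{1,3},R_{1,2})$ contains a point $(a,b,c)$ with

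$$
-1\le a<b\le c.
$$

Fix $\varepsilon>0$, put $q=c+\varepsilon$, and write $u\approx v$ for $|u-v|\le\varepsilon$. (If the overlap takes finitely many values, one can take $\varepsilon=0$ throughout.)

We claim that for any disjoint nonempty finite sets of replicas $I$, $J$ and $\{t\}$, the following event has positive probability:

$$
\begin{aligned}
&R_{i,j}\approx c,\quad R_{i,t}\approx b,\quad R_{j,t}\approx a &&\text{for all } i\in I,\ j\in J,\\
&R_{l,l'}\le q &&\text{for all } l\ne l' \text{ both in } I \text{ or both in } J.
\end{aligned} \tag{2.3}
$$

Its probability depends only on $|I|$ and $|J|$, and it is positive when $|I|=|J|=1$ by the choice of $(a,b,c)$. Up to relabeling, (2.3) has the form (2.1), with every set $B_{l,l'}$ contained in $(-\infty,q]$. If we apply Theorem 2 to a replica in $I$, the event in (2.2) is exactly (2.3) with the new replica added to $I$. The same holds for $J$, so the claim follows by induction on $|I|+|J|$.

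Now take $|I|=|J|=m$ and fix an outcome in (2.3). By nonnegative definiteness, there are unit vectors $\sigma^l$ in a Euclidean space such that $R_{l,l'}=\sigma^l\cdot\sigma^{l'}$ for $l,l'\in I\cup J\cup\{t\}$. Let

$$
x=\frac1m\sum_{i\in I}\sigma^i,\qquad y=\frac1m\sum_{j\in J}\sigma^j .
$$

By (2.3), we have $x\cdot y\ge c-\varepsilon$, and both $\|x\|^2$ and $\|y\|^2$ are at most

$$
\frac{m+m(m-1)q}{m^2}=q+\frac{1-q}{m}\le c+\varepsilon+\frac2m .
$$

Thus $\|x-y\|^2\le4\varepsilon+4/m$. Using (2.3) again, and then the Cauchy–Schwarz inequality, we obtain

$$
b-a-2\varepsilon\le\sigma^t\cdot(x-y)\le\|x-y\|\le2\sqrt{\varepsilon+1/m}.
$$

Letting $m\to\infty$ and then $\varepsilon\to0$ gives $b\le a$, a contradiction. □

**3. Counting isolated replicas.** We now prove the duplication property. This is the only place where (1.1) enters, and only indicator functions are needed.

PROOF OF THEOREM 2. Let $p=\mathbb{P}(R_{1,2}\le q)$, and note that $p\ge\mathbb{P}(A)>0$. For $N\ge n$, define

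$$
A_N=A\cap\{R_{1,l}\le q\text{ for all }n<l\le N\}.
$$

On $A_N$, each of the $N-1$ overlaps $R_{1,2},\ldots,R_{1,N}$ is at most $q$. Apply (1.1) with $N$ in place of $n$, with $f$ the indicator of $A_N$ and with $\psi$ the indicator of $(-\infty,q]$. This gives

$$
\mathbb{P}(A_{N+1})=\frac{N-1+p}{N}\,\mathbb{P}(A_N). \tag{3.1}
$$

In other words, the quantity $(N-1)\mathbb{P}(A_N)$ is multiplied by $1+p/(N-1)$ when $N$ increases by one. Since $p>0$ and the harmonic series diverges, this quantity tends to infinity. We can therefore fix $N$ such that

$$
(N-n+1)\,\mathbb{P}(A_N)>1. \tag{3.2}
$$

The set $K=\{1\}\cup\{n+1,\ldots,N\}$ has $N-n+1$ elements. For $j\in K$, let $A_N^j$ be the event that

$$
\begin{aligned}
R_{l,l'}&\in B_{l,l'} &&\text{for } 2\le l<l'\le n,\\
R_{j,l}&\in B_{1,l} &&\text{for } 2\le l\le n,\\
R_{j,i}&\le q &&\text{for } i\in K\setminus\{j\}.
\end{aligned} \tag{3.3}
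$$

This is the event $A_N$ with the labels $1$ and $j$ interchanged, so $\mathbb{P}(A_N^j)=\mathbb{P}(A_N)$. By (3.2), these probabilities add up to more than one. Consequently,

$$
\mathbb{P}(A_N^i\cap A_N^j)>0\qquad\text{for some distinct } i,j\in K.
$$

On this intersection, the first line of (3.3) holds, the second line holds for both $i$ and $j$, and $R_{i,j}\le q$. So the replicas $(i,2,\ldots,n,j)$ satisfy all the conditions that (2.2) imposes on $(1,2,\ldots,n,n+1)$. Exchangeability now gives (2.2). □

REMARK 1. By (3.1), $\mathbb{P}(A_N)$ is of order $N^{-\gamma}$ with $\gamma=1-p<1$, while a failure of duplication would force it to be $O(N^{-1})$. The same two exponents, $\gamma$ and $1$, are compared in Section 3 of [7], where they arise from an exponential tilt of the directing measure. The count above can be viewed as a finite counterpart of that comparison.

REMARK 2. We did not assume Talagrand's positivity principle [10], which says that $R_{1,2}\ge0$ almost surely, and it too follows from Theorem 2. If $\mathbb{P}(R_{1,2}\le q)>0$, repeated duplication yields $m$ unit vectors whose pairwise scalar products are at most $q$. The squared norm of their sum is at most $m+m(m-1)q$, and since $m$ is arbitrary, $q\ge0$. This last step is the standard one; see the introduction of [6].
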